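\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}

\title{Irreducible hypersurface sections of small degree\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the degree needed in the Bertini irreducibility theorem over a finite field. Every geometrically irreducible variety of dimension $m\ge 2$ and degree $d$ in $\pp^n$ over $\Fq$ has a geometrically irreducible section by a hypersurface of degree $O_n((1+\log_q d)^{1/m})$ defined over $\Fq$, and most hypersurfaces of that degree will do. This order of magnitude cannot be lowered. Nothing is assumed about $q$ or about the singularities. The proof combines the Hodge index theorem with an averaging argument.
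\end{abstract}

\section{Introduction}

Cutting a variety by a hypersurface without losing irreducibility is a basic way to lower the dimension of a problem. We refer to \cite{Jou} for the theory over infinite fields, where a general hyperplane suffices. Over a finite field all hyperplanes may fail. Charles and Poonen \cite{CP} proved that the proportion of suitable hypersurfaces of degree $k$ tends to one as $k\to\infty$. They also observed that no fixed $k$ works for all varieties. This leaves the problem of how large $k$ must be in terms of the degree of the variety. We solve this problem up to a constant factor.

\medskip
\noindent\textbf{Main result.} Let $R_k$ be the space of forms of degree $k$ in $\Fq[t_0,\ldots,t_n]$. We consider closed subschemes $X\subset\pp^n_{\Fq}$ such that
\[
{\rm (H)}\qquad X \text{ is geometrically integral, of dimension } m\ge 2 \text{ and of degree } d.
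\]
For $f\in R_k$, put $X_f=X\cap\{f=0\}$. We call $f$ \emph{good} if $X_f$ is geometrically irreducible of dimension $m-1$, and \emph{bad} otherwise. As in \cite{CP}, this is a condition on the underlying set of $X_f$.

\begin{thm}\label{t1}
There are constants $C(n)$ and $C'(m)$, depending only on $n$ and only on $m$ respectively, with the following property. Suppose that $X$ satisfies (H) and that
\[
{\rm (i)}\quad k\ge C(n)\,(1+\log_q d)^{1/m}
\qquad\text{or}\qquad
{\rm (ii)}\quad k\ge C'(m)\,(1+\log_q d)^{1/(m-1)}.
\]
Then the proportion of bad forms in $R_k$ is at most $q^{-ck^{m-1}}$, where $c=2^{-m-1}/(m-1)!$. In particular, $R_k$ contains a good form.
\end{thm}

Sections that have a component of small degree are easy to count. The heart of the matter is the following estimate for the other ones. Throughout the paper we write
\[
u(i)=\binom{i+m}{m}\quad\text{for } i\ge 0,\qquad u(i)=0\quad\text{for } i<0 .
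\]

\begin{thm}\label{t2}
Suppose that $X$ satisfies (H), and let $j\ge1$ and $k\ge 10j$ be integers. Consider the bad forms $f\in R_k$ that do not vanish on $X$ and for which every $\Fq$-irreducible component of $X_f$, with its reduced structure, has degree greater than $j$. Their proportion in $R_k$ is at most
\[
(dk)^{10}\,q^{-u(j)/2}.
\]
\end{thm}

Let us compare this with earlier work. The proof in \cite{CP} counts line bundles on a resolution of a surface and uses the Chebotarev density theorem. Its constants depend on $X$, in particular through a Picard scheme, and no bound in terms of $d$ is given. When $q$ exceeds a suitable power of $d$, linear sections suffice \cite{Bal,Kal,CM}. When $X$ is smooth, its smooth sections are geometrically irreducible, so one can use the effective forms \cite{BK,BL} of Poonen's sieve \cite{Poo}. The degrees obtained in that way grow at least like a power of $d$. There are also quantitative Hilbert irreducibility theorems over function fields \cite{BE,PS,CDHNV}, but where their constants are explicit, they are exponential in the degree of the cover. For fixed $q$, we know of no earlier bound that grows more slowly than a power of $d$, even for smooth surfaces.

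\medskip
\noindent\textbf{Question.} Can the degree in Theorem \ref{t1}(i) be lowered further?

\medskip
\noindent The answer is no. The next statement is a quantitative version of the anti-Bertini examples in the introduction of \cite{CP}.

\begin{thm}\label{t3}
For every $q$, $m\ge2$ and $k\ge1$, there is a geometrically integral hypersurface in $\pp^{m+1}_{\Fq}$, of degree at most $2kq^{u(k)}$, for which all forms of degree at most $k$ are bad.
\end{thm}

\begin{cor}\label{c1}
For $n>m\ge2$, let $\kappa$ be the least integer such that every geometrically integral closed subscheme of $\pp^n_{\Fq}$, of dimension $m$ and degree at most $d$, has a good form of degree at most $\kappa$. Then
\[
\kappa\asymp (1+\log_q d)^{1/m},
\]
with implied constants depending only on $n$.
\end{cor}

The proof of Theorem \ref{t2} uses neither point counts nor monodromy groups. On a surface, a reducible section $f$ gives a divisor $D_f$ of degree zero, and the matrix of intersection numbers of these divisors is negative semidefinite by the Hodge index theorem. Each intersection number is also a sum of local terms, and these come from positive semidefinite forms. We average over pairs of sections whose difference is a product $wgh$, with $w$ fixed and $g,h$ random. If there are too many reducible sections, the two signs are incompatible. The use of the index theorem to separate solutions goes back to Mumford \cite{Mum}, the comparison of local and global coincidences recalls Gallagher's larger sieve \cite{Gal}, and positive definite weights on differences are familiar from \cite{KMF}.

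\medskip
\noindent\textbf{Organization.} Section \ref{S2} attaches divisors to the reducible sections of a surface. In Section \ref{S3} we find a point common to many of these divisors. Section \ref{S4} contains the averaging argument. Section \ref{S5} deals with components of small degree. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{S6}, and the lower bound in Section \ref{S7}. Section \ref{S8} lists some remaining questions.

\section{Reducible sections and divisors of degree zero}\label{S2}

In Sections \ref{S2}--\ref{S4}, $K$ is an algebraically closed field containing $\Fq$, and $Y\subset\pp^n_K$ is an integral projective surface of degree $d$. It need not be defined over $\Fq$. We fix integers $j\ge1$ and $k\ge10j$ and a real number $\eta>0$, and we put
\[
N=dk\ge 10,\qquad \theta=\eta^{1/2}.
\]
Random elements of finite sets are always uniformly distributed.

\subsection{Rare curves}

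For a point or an integral curve $\gamma\subset\pp^n_K$, let $\pi_i(\gamma)$ be the proportion of forms in $R_i$ that vanish on $\gamma$. These forms make up a subspace $I_i$. Multiplication by a coordinate that does not vanish identically on $\gamma$ embeds $R_i/I_i$ in $R_{i+1}/I_{i+1}$. Hence
\begin{equation}\label{mono}
\pi_{i+1}(\gamma)\le\pi_i(\gamma).
\end{equation}

\begin{defn}
An integral curve $\gamma\subset Y$ is \emph{rare} if $\pi_j(\gamma)\le\eta$. We denote by $\cB$ the set of $f\in R_k$ that vanish on two distinct rare curves but not on $Y$.
\end{defn}

Our goal is the inequality $|\cB|\le N^{10}\theta\,|R_k|$. It is trivial when $N^{10}\theta\ge1$, so until Proposition \ref{key} we assume that
\begin{equation}\label{small}
\theta<N^{-10}.
\end{equation}

\subsection{A smooth model}

Let $\rho:S\to Y^\nu$ be the minimal resolution of the normalization of $Y$. It exists in every characteristic \cite{Lip}. Let $\phi:S\to Y$ be the induced map and $L$ the pull-back of a hyperplane section. Thus $L$ is nef and $L^2=d$. The \emph{degree} of a divisor on $S$ is its intersection number with $L$. We regard forms as sections on $S$ through $\phi$, and we write $Z_f$ for the divisor on $S$ of a form $f$ that does not vanish on $Y$.

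\begin{lem}\label{self}
With at most $d^2$ exceptions, every integral curve $\Gamma\subset S$ of degree $e>0$ satisfies $\Gamma^2\ge -de$.
\end{lem}

\begin{proof}
A general linear projection maps $Y$ finitely and birationally onto a surface $Y'\subset\pp^3$ of degree $d$. (If $n=2$, we regard $Y$ as a plane in $\pp^3$.) So $Y^\nu$ is also the normalization of $Y'$. The conductor formula \cite[\S2]{Reid} says that $K_{Y^\nu}+\Delta_0$ is linearly equivalent to $d-4$ times a hyperplane section, where $\Delta_0$ is an effective divisor lying over the singular locus of $Y'$. We may therefore write
\[
K_S+\Delta\sim(d-4)L,\qquad \rho_*\Delta=\Delta_0 .
\]
Since the resolution is minimal, $K_S$ is $\rho$-nef, and hence so is $-\Delta$. By the negativity lemma \cite[Lemma 3.39]{KM}, a divisor whose negative is $\rho$-nef and whose push-forward is effective is itself effective. Thus $\Delta\ge 0$.

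The components of $\Delta$ of positive degree lie in the divisor of a nonzero partial derivative of the equation of $Y'$. So there are at most $d(d-1)$ of them. Any other integral curve $\Gamma$ of degree $e>0$ has $K_S\cdot\Gamma\le(d-4)e$. Adjunction then gives $\Gamma^2\ge-2-(d-4)e\ge-de$.
\end{proof}

For each $f\in\cB$, choose two components $\Gamma_f^+$ and $\Gamma_f^-$ of $Z_f$ that map onto distinct rare curves. Let $\cB'$ be the set of $f\in\cB$ for which neither is an exception in Lemma \ref{self}. A form in $\cB\setminus\cB'$ vanishes on one of at most $d^2$ fixed rare curves. By \eqref{mono},
\begin{equation}\label{discard}
|\cB|\le|\cB'|+d^2\eta\,|R_k|.
\end{equation}
For $f\in\cB'$, let $e_f^\pm\ge 1$ be the degree of $\Gamma_f^\pm$. We have $e_f^++e_f^-\le L\cdot Z_f=N$. We define a real divisor of degree zero by
\[
D_f=\frac{\Gamma_f^+}{e_f^+}-\frac{\Gamma_f^-}{e_f^-},
\]
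and we write $|D_f|$ for its support.

\begin{lem}\label{global}
Let $f,\tilde f\in\cB'$, and let $a$ be the multiplicity of $\Gamma_f^+$ in $Z_f$. Then
\[
\Gamma_f^+\cdot(Z_f-a\Gamma_f^+)\le2N^2\qquad\text{and}\qquad |D_f\cdot D_{\tilde f}|\le5N^2 .
\]
\end{lem}

\begin{proof}
Put $e=e_f^+$, so that $ae\le N$. By Lemma \ref{self}, the first number is at most $ke+ade\le2N^2$. In particular $\Gamma_f^+\cdot\Gamma_f^-\le2N^2$, and so $D_f^2\ge-2d-4N^2\ge-5N^2$. Since $L^2>0$, the Hodge index theorem \cite[V.1.9]{Har} shows that the intersection form is negative semidefinite on real divisors of degree zero. The second bound now follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Local intersection forms}

Let $x\in S$ be a closed point. We regard $x$ as infinitely near to itself of order $0$. The points of order $i+1$ are the points of the exceptional curves obtained by blowing up points of order $i$. For such a point $y$ and an integral curve $\Gamma\subset S$, let $m_y(\Gamma)$ be the multiplicity at $y$ of the strict transform of $\Gamma$. We extend $m_y$ linearly to real divisors and put
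\[
\langle D,D'\rangle_x=\sum_y m_y(D)\,m_y(D'),
\]
where $y$ runs over the points infinitely near $x$ of order less than $N^2$. The sum is finite, and it defines a \emph{positive semidefinite} form. It vanishes unless $x$ lies in the support of both divisors.

\begin{lem}\label{local}
Let $f,\tilde f\in\cB'$.
\begin{enumerate}
\item[(a)] For every $x\in S$, we have $|\langle D_f,D_{\tilde f}\rangle_x|\le2N^2$.
\item[(b)] If $\tilde f$ vanishes identically on neither $\Gamma_f^+$ nor $\Gamma_f^-$, then $D_f\cdot D_{\tilde f}=\sum_{x\in S}\langle D_f,D_{\tilde f}\rangle_x$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\Gamma$ be an integral curve of degree $e>0$. Intersecting it with the pull-back of a general hyperplane through $\phi(x)$ gives $m_x(\Gamma)\le e$. The multiplicities of $\Gamma$ at the points of any given order add up to at most $m_x(\Gamma)$. Hence $\langle\Gamma,\Gamma\rangle_x\le N^2e^2$. As $\langle\Gamma_f^+,\Gamma_f^-\rangle_x\ge0$, we get $\langle D_f,D_f\rangle_x\le2N^2$. Now apply Cauchy--Schwarz.

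(b) Let $\Gamma$ be a component of $D_f$ and $\tilde\Gamma$ a component of $D_{\tilde f}$. Since $\Gamma$ is not a component of $Z_{\tilde f}$, the two curves are distinct and $\Gamma\cdot\tilde\Gamma\le\Gamma\cdot Z_{\tilde f}\le kN\le N^2$. By Noether's formula \cite[Exercise V.3.2]{Har}, $\Gamma\cdot\tilde\Gamma$ is the sum of $m_y(\Gamma)m_y(\tilde\Gamma)$ over infinitely near points of all orders. A common point of order $i$ forces this sum to be at least $i+1$. So no point of order $N^2$ or more contributes.
\end{proof}

\section{Finding a base point}\label{S3}

We look for a point that lies on $\Gamma_f^+$, but not on $\Gamma_f^-$, for many forms $f$ at once. It will be a zero of an auxiliary form $w$. The next lemma shows that the zeros of a random form cannot often be confined to a given finite set.

\begin{lem}\label{escape}
Let $\psi:C\to\pp^n_K$ be a morphism from a smooth integral projective curve onto a rare curve, and let $B\subset C$ be finite and nonempty. The proportion of forms $w\in R_{8j}$ that vanish identically on $C$, or have no zero on $C\setminus B$, is at most $\frac14+|B|\eta$.
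\end{lem}

\begin{proof}
Put $e=\deg\psi^*\mathcal O(1)$ and $\eta_0=\pi_j(\psi(C))\le\eta$. For $b\in B$ and $a\ge1$, let $p_i(b,a)$ be the proportion of $w\in R_i$ with $\ord_bw\ge a$. Multiplying by a coordinate that is nonzero at $b$, we see as in \eqref{mono} that $p_{8j}(b,a)\le p_j(b,a)$.

Let $a_b\ge 0$ be the largest finite value of $\ord_b$ on $R_j$. Then $p_j(b,a_b+1)=\eta_0$. So the proportion of $w\in R_{8j}$ with $\ord_bw>a_b$ for some $b\in B$ is at most $|B|\eta$. This includes the forms that vanish identically on $C$.

For $1\le a\le a_b$, the subspace of $R_j$ defined by $\ord_b\ge a$ strictly contains the subspace of forms vanishing on $C$. Hence $p_j(b,a)\ge2\eta_0$. Put $\xi(w)=\sum_{b\in B}\min(\ord_bw,a_b)$. The mean of $\xi$ on $R_{8j}$ is
\[
\sum_{b\in B}\sum_{a=1}^{a_b}p_{8j}(b,a)
\le2\sum_{b\in B}\sum_{a=1}^{a_b}\big(p_j(b,a)-\eta_0\big)
=\frac{2}{|R_j|}\sum_{\substack{g\in R_j\\ g|_C\ne0}}\ \sum_{b\in B}\ord_bg\le2je .
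\]
If $w$ has all its zeros in $B$, and $\ord_bw\le a_b$ for all $b$, then $\xi(w)=8je$. By Markov's inequality, the proportion of such $w$ is at most $\frac14$.
\end{proof}

\begin{prop}\label{base}
Suppose that $\cB'$ is nonempty. Then there are a form $w\in R_{8j}$, a point $o\in S$ with $w(o)=0$, a coset $\cC$ of $wR_{k-8j}$ in $R_k$, and a subset $T\subset\cC\cap\cB'$ with
\[
\frac{|T|}{|\cC|}\ge\frac1{2N^2}\cdot\frac{|\cB'|}{|R_k|},
\]
such that for every $f\in T$:
\begin{enumerate}
\item[(a)] $w$ vanishes identically on neither $\Gamma_f^+$ nor $\Gamma_f^-$;
\item[(b)] $o\in\Gamma_f^+\setminus\Gamma_f^-$.
\end{enumerate}
\end{prop}

\begin{proof}
Say that $w\in R_{8j}$ \emph{suits} $f\in\cB'$ if (a) holds and $w$ has a zero on $\Gamma_f^+$ that lies on no other component of $Z_f$.

Fix $f$ and let $C$ be the normalization of $\Gamma_f^+$. By Lemma \ref{global}, the points of $C$ lying over other components of $Z_f$ are contained in a nonempty set $B$ with $|B|\le2N^2$. By Lemma \ref{escape}, \eqref{mono} and \eqref{small}, the proportion of $w$ that do not suit $f$ is at most $\frac14+2N^2\eta+\eta\le\frac12$.

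Consequently some $w$ suits at least half of the elements of $\cB'$. There is then a coset $\cC$ of $wR_{k-8j}$ in which the forms suited by $w$ have proportion at least $|\cB'|/(2|R_k|)$.

The closed set $\Sigma=\{f=w=0\}\subset S$ is the same for all $f\in\cC$. To count its isolated points, pick $f\in\cC\cap\cB'$ and let $M$ be the sum of the components of $Z_f$ that are not contained in $Z_w$. The isolated points lie in $M\cap Z_w$. As $L$ is nef, their number is at most
\[
M\cdot Z_w=8j\,L\cdot M\le8j\,L\cdot Z_f\le N^2 .
\]
For every $f\in\cC$ suited by $w$, the zero in the definition is an isolated point of $\Sigma$ and lies in $\Gamma_f^+\setminus\Gamma_f^-$. We take for $o$ an isolated point that occurs most often, and for $T$ the corresponding set of forms.
\end{proof}

\section{Averaging using the Hodge index theorem}\label{S4}

We need the following elementary fact.

\begin{lem}\label{avg}
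Let $\cC$ be a coset of a subgroup $V\subset R_k$, and let $U\subset V$ be a subgroup. Let $(v_f)_{f\in\cC}$ be vectors in a real vector space with a positive semidefinite form, and let $\bar v$ be their mean. For independent random $f\in\cC$ and $s\in U$,
\[
\E\,\langle v_f,v_{f+s}\rangle\ge\langle\bar v,\bar v\rangle\ge0 .
\]
\end{lem}

\begin{proof}
For a coset $\Omega\subset\cC$ of $U$, let $\bar v_\Omega$ be the mean of the $v_f$ over $\Omega$. The expectation is the mean of $\langle\bar v_\Omega,\bar v_\Omega\rangle$ over all $\Omega$. We conclude by convexity.
\end{proof}

\begin{prop}\label{sparse}
In Proposition \ref{base}, the density $\alpha=|T|/|\cC|$ is at most $25N^6\theta$.
\end{prop}

\begin{proof}
Put $l=k-9j\ge j$. Choose $f\in\cC$, $g\in R_j$ and $h\in R_l$ independently at random, and put
\[
\tilde f=f+wgh\in\cC .
\]
The triple $(\tilde f,g,h)$ has the same distribution as $(f,g,h)$. For fixed $g$, the difference $\tilde f-f$ is uniformly distributed in the subgroup $wgR_l$. For fixed $h$, it is uniformly distributed in $whR_j$. So Lemma \ref{avg} applies after conditioning on either $g$ or $h$.

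In this proof we set $D_f=0$ for $f\in\cC\setminus T$. By the Hodge index theorem, Lemma \ref{avg} applies to the negative of the intersection form. It gives
\begin{equation}\label{upper}
\E\,(D_f\cdot D_{\tilde f})\le0 .
\end{equation}
We now bound the same expectation from below.

\medskip
\noindent\textit{Step 1: frequent points.} Let $Q$ be the set of $x\in S$ such that $w(x)=0$ or $\pi_j(\phi(x))>\theta$. Note that $o\in Q$. We claim that
\begin{equation}\label{Q}
\#\big(Q\cap|D_f|\big)\le N^2/\theta\qquad\text{for all } f\in T .
\end{equation}
Let $\Gamma$ be a component of $D_f$, of degree $e$. The form $w$ has at most $8je$ zeros on $\Gamma$. Let $x\in\Gamma$ satisfy $\pi_j(\phi(x))>\theta$. With probability at least $\theta-\eta\ge\theta/2$, the form $g$ vanishes at $x$ without vanishing identically on $\Gamma$. A form $g$ of this kind has at most $je$ zeros on $\Gamma$. So there are at most $2je/\theta$ such points $x$. Summing over both components gives at most $10jN/\theta\le N^2/\theta$ points, as claimed.

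\medskip
\noindent\textit{Step 2: three sums of nonnegative mean.} For a form $r$, put $\chi(f,r)=1$ if $f\in T$ and $r$ vanishes identically on no component of $D_f$, and put $\chi(f,r)=0$ otherwise. Define
\begin{align*}
A_0&=\sum_{x\in Q}\langle D_f,D_{\tilde f}\rangle_x,\\
A_1&=\sum_{x\notin Q,\ g(x)=0}\big\langle\chi(f,g)D_f,\ \chi(\tilde f,g)D_{\tilde f}\big\rangle_x,\\
A_2&=\sum_{x\notin Q,\ h(x)=0}\big\langle\chi(f,h)D_f,\ \chi(\tilde f,h)D_{\tilde f}\big\rangle_x .
\end{align*}
These sums have at most $N^2/\theta$, $jN$ and $lN$ nonzero terms respectively. By Lemma \ref{local}(a),
\begin{equation}\label{sizes}
|A_0|\le2N^4/\theta,\qquad|A_1|+|A_2|\le2N^4 .
\end{equation}
Once $g$ is fixed, $A_1$ is the value of a fixed positive semidefinite form on the vectors $v_f=\chi(f,g)D_f$ and $v_{\tilde f}$. Averaging over $f$ and $h$, Lemma \ref{avg} gives $\E A_1\ge0$. Exchanging the roles of $g$ and $h$ gives $\E A_2\ge0$.

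Let $\bar D$ be the mean of $D_f$ over $\cC$. By Proposition \ref{base}(b), we have $m_o(D_f)\ge1/N$ for $f\in T$, and so $m_o(\bar D)\ge\alpha/N$. Lemma \ref{avg} gives $\E A_0\ge\langle\bar D,\bar D\rangle_o\ge m_o(\bar D)^2$. Altogether,
\begin{equation}\label{lower}
\E\,(A_0+A_1+A_2)\ge\alpha^2/N^2 .
\end{equation}

\medskip
\noindent\textit{Step 3: the error.} Put $\mathcal E=A_0+A_1+A_2-D_f\cdot D_{\tilde f}$. This is zero unless $f$ and $\tilde f$ both lie in $T$. When they do, we distinguish two cases.

Suppose first that one of $\chi(f,g)$, $\chi(f,h)$, $\chi(\tilde f,g)$, $\chi(\tilde f,h)$ is zero. The two components of $D_f$ map onto rare curves, so the probability that $f\in T$ and $\chi(f,g)=0$ is at most $2\eta\alpha$. By \eqref{mono} and the symmetry between $f$ and $\tilde f$, the same bound holds for the three other possibilities. So this case has probability at most $8\eta\alpha$. By \eqref{small}, \eqref{sizes} and Lemma \ref{global}, we always have $|\mathcal E|\le3N^4/\theta$. Hence this case contributes at most $24N^4\theta\alpha$ to $\E|\mathcal E|$.

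Suppose now that all four values of $\chi$ are $1$. By Proposition \ref{base}(a), the form $\tilde f=f+wgh$ vanishes identically on no component of $D_f$, so Lemma \ref{local}(b) applies. A point of $|D_f|\cap|D_{\tilde f}|$ is a zero of $wgh$. If it is not in $Q$, it is a zero of $g$ or of $h$. Therefore
\[
\mathcal E=\sum_{x\notin Q,\ g(x)=h(x)=0}\langle D_f,D_{\tilde f}\rangle_x .
\]
Fix $f\in T$ and $g$ with $\chi(f,g)=1$. Then $g$ has at most $jN$ zeros on $|D_f|\setminus Q$. By \eqref{mono} and the definition of $Q$, each of them is a zero of $h$ with probability at most $\theta$. Hence this case contributes at most $\alpha\cdot jN\theta\cdot2N^2\le N^4\theta\alpha$ to $\E|\mathcal E|$.

\medskip
Combining these two bounds with \eqref{upper} and \eqref{lower}, we find $\alpha^2/N^2\le\E\,\mathcal E\le25N^4\theta\alpha$. The proposition follows.
\end{proof}

\begin{rem}
Both random factors are needed. The intersections at zeros of $g$ cannot be neglected, but averaging over $h$ gives them the right sign. Averaging over $g$ does the same for the zeros of $h$.
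\end{rem}

We can now state the result for surfaces, without assuming \eqref{small}.

\begin{prop}\label{key}
Let $Y\subset\pp^n_K$ be an integral projective surface of degree $d$, and let $j\ge 1$, $k\ge10j$ and $\eta>0$. Then $|\cB|\le(dk)^{10}\eta^{1/2}\,|R_k|$.
\end{prop}

\begin{proof}
We may assume \eqref{small}. Propositions \ref{base} and \ref{sparse} give $|\cB'|\le50N^8\theta\,|R_k|$. By \eqref{discard}, $|\cB|\le51N^8\theta\,|R_k|$. Finally $51\le N^2$.
\end{proof}

\section{Components of small degree}\label{S5}

We return to a variety $X\subset\pp^n_{\Fq}$ satisfying (H). A \emph{prime divisor} of $X$ means an integral closed $\Fq$-subscheme of dimension $m-1$. It need not be geometrically irreducible.

\begin{lem}\label{hilb}
The proportion of forms in $R_i$ that vanish on a given prime divisor $W$ of degree $a$ is at most $q^{-(u(i)-u(i-a))}$. The proportion that vanish on $X$ is at most $q^{-u(i)}$.
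\end{lem}

\begin{proof}
The first proportion is $q^{-H(i)}$, where $H$ is the Hilbert function of $W$. We may compute $H$ over $\Fb$, where $W$ is reduced and equidimensional. A general linear projection maps it onto a reduced hypersurface of degree $a$ in $\pp^m$. The homogeneous coordinate ring of this hypersurface embeds in that of $W$, and its Hilbert function is $u(i)-u(i-a)$. For the second claim, project $X$ onto $\pp^m$.
\end{proof}

Bounds like the first one below are known for cycles in general \cite{Mor}. We include a proof that is uniform in $q$.

\begin{lem}\label{count}
The number $\nu(a)$ of prime divisors of $X$ of degree $a$ satisfies
\[
\nu(a)\le q^{2n(m+1)a^m}\qquad\text{and}\qquad\nu(a)\le d\,q^{(m+1)a^m}.
\]
\end{lem}

\begin{proof}
Note that $u(a)=\prod_{i=1}^m(1+a/i)\le(m+1)a^m$. Let $W$ be a prime divisor of degree $a$.

Choose a standard affine chart that meets $W$, and $m-1$ affine coordinates $y_1,\ldots,y_{m-1}$ that form a transcendence basis of $\Fq(W)$. There are at most $(n+1)^m$ choices. Let $y$ be one of the remaining coordinates. The image of $W$ under $(y_1,\ldots,y_{m-1},y)$ is dense in a hypersurface of degree at most $a$. Its equation involves $y$, and there are at most $q^{u(a)}$ choices for it. Together these equations define a finite scheme of length at most $a^n$ over $\Fq(y_1,\ldots,y_{m-1})$, which contains the generic point of $W$. Hence
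\[
\nu(a)\le(n+1)^m\,a^n\,q^{nu(a)}\le q^{nm+na+n(m+1)a^m}\le q^{2n(m+1)a^m}.
\]

For the second bound, we may assume that $t_0,\ldots,t_m$ are algebraically independent on the affine cone over $X$. These coordinates map the cone over $W$ into a cone in $\mathbb A^{m+1}$ of dimension at most $m$ and degree at most $a$. So some nonzero form $g(t_0,\ldots,t_m)$ of degree $a$ vanishes on $W$. This is a linear condition defined over $\Fq$, so we may take $g$ with coefficients in $\Fq$. There are at most $q^{u(a)}$ choices for $g$. It does not vanish on $X$, and by B\'ezout's theorem $X_g$ has at most $d$ components of degree $a$. One of them is $W$.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{S6}

\subsection{Proof of Theorem \ref{t2}}

Let $\Lambda\subset\pp^n$ be the intersection of $m-2$ hyperplanes whose coefficients are independent indeterminates over $\Fb$. Let $K$ be an algebraic closure of the field they generate over $\Fb$. (If $m=2$, then $\Lambda=\pp^n$ and $K=\Fb$.) We use the classical Bertini theorem \cite[Th\'eor\`eme 6.3]{Jou} in the following form. Let $V\subset\pp^n_{\Fb}$ be an integral closed subscheme of dimension $r$. If $r\le m-2$, then $V_K\cap\Lambda$ is finite. Otherwise it is integral, of dimension $r-m+2$ and of the same degree as $V$. In particular, $Y=X_K\cap\Lambda$ is an integral surface of degree $d$.

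Let $f$ be one of the forms counted in Theorem \ref{t2}. Then $(X_f)_K\cap\Lambda$ is a curve, so $f$ does not vanish on $Y$. Over $\Fb$, the section $X_f$ has two distinct irreducible components $W^+$ and $W^-$, both of dimension $m-1$. The form $f$ vanishes on the integral curves $\gamma^\pm=W^\pm_K\cap\Lambda$. These curves are distinct, because $W^+\cap W^-$ has dimension at most $m-2$ and so meets $\Lambda$ in a finite set.

For the same reason, a form in $R_j$ that vanishes on $\gamma^\pm$ must vanish on $W^\pm$. It then vanishes on the union of the Galois conjugates of $W^\pm$, which is a prime divisor of degree greater than $j$. By Lemma \ref{hilb}, $\pi_j(\gamma^\pm)\le q^{-u(j)}$. Thus $f\in\cB$ for $\eta=q^{-u(j)}$, and Proposition \ref{key} gives the result. \qed

\subsection{Proof of Theorem \ref{t1}}

By Lemma \ref{count} we have $\nu(a)\le\delta q^{Aa^m}$, where we take
\[
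(\delta,A)=(1,\,2n(m+1))\ \text{ in case (i)},\qquad(\delta,A)=(d,\,m+1)\ \text{ in case (ii)}.
\]
Put
\[
b=4c=\frac{2^{1-m}}{(m-1)!},\qquad\varepsilon=\min\Big(\frac1{10},\frac b{2A}\Big),\qquad j=\lfloor\varepsilon k\rfloor,\qquad\tau=q^{-bk^{m-1}/2}.
\]
In both cases, $k$ is at least $(1+\log_qd)^{1/m}$ times a constant that we are free to choose. Also $m\le n$ and $\log_qk\le\log_2k$. So if $C(n)$ and $C'(m)$ are large enough, then
\begin{equation}\label{choice}
j\ge1,\qquad\frac{(\varepsilon k)^m}{2\,m!}\ge10\log_q(dk)+\frac b2k^{m-1},\qquad\frac b4k^{m-1}\ge2+\log_q\delta .
\end{equation}
The last inequality gives $4\delta\tau^{1/2}\le1$. There are three kinds of bad forms.

\begin{itemize}
\item \emph{Forms that vanish on $X$.} By Lemma \ref{hilb}, their proportion is at most $q^{-u(k)}\le\tau$.

\item \emph{Forms that vanish on a prime divisor of degree $a\le j$.} Since $a\le k/2$,
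\[
u(k)-u(k-a)=\sum_{i=0}^{a-1}\binom{k-i+m-1}{m-1}\ge abk^{m-1}.
\]
Moreover $Aa^m\le aA\varepsilon k^{m-1}\le abk^{m-1}/2$. By Lemma \ref{hilb}, the proportion of these forms is at most $\delta\sum_{a\ge1}\tau^a\le2\delta\tau$.

\item \emph{All other bad forms.} These are the forms counted in Theorem \ref{t2}. We have $u(j)\ge(j+1)^m/m!\ge(\varepsilon k)^m/m!$. By \eqref{choice}, their proportion is at most $\tau$.
\end{itemize}

The total is at most $4\delta\tau\le\tau^{1/2}=q^{-ck^{m-1}}$. \qed

\medskip
The theorem can be iterated.

\begin{cor}
If $X$ satisfies (H), it contains a geometrically integral curve defined over $\Fq$, of degree
\[
O_n\Big(d\,(1+\log_qd)^{\frac12+\frac13+\cdots+\frac1m}\Big),
\]
that is cut out set-theoretically on $X$ by $m-1$ hypersurfaces defined over $\Fq$.
\end{cor}

\begin{proof}
Take a good form $f$ of the least degree $k$ allowed by Theorem \ref{t1}(i). Since $\Fq$ is perfect, $(X_f)_{\rm red}$ is geometrically integral. Its degree is at most $dk$, and $1+\log_q(dk)=O_n(1+\log_qd)$. We conclude by induction on $m$.
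\end{proof}

\begin{rem}
The power $k^{m-1}$ in Theorem \ref{t1} is also optimal. For $X=\pp^m$, the multiples of $t_0$ have proportion $q^{-\binom{k+m-1}{m-1}}$ in $R_k$, and only $q-1$ of them are good.
\end{rem}

\section{The exponent $1/m$ is optimal}\label{S7}

As suggested in \cite{CP}, we force $X$ to contain many subvarieties of small degree. An explicit equation keeps its degree under control.

\begin{proof}[Proof of Theorem \ref{t3}]
Let $G\in\Fq[t_0,\ldots,t_m]$ be the product of the irreducible forms of degree at most $k$, with one form taken from each class up to scalars. The map $g\mapsto g\,t_0^{k-\deg g}$ is injective on these forms, so $D=\deg G\le kq^{u(k)}$. Choose a prime $d$ with $D<d\le2D$. In $\pp^{m+1}$, with coordinates $t_0,\ldots,t_m,z$, let $X$ be the hypersurface
\[
z^{d-2}(z-t_0)(z-t_1)=t_0^{\,d-D}\,G(t_0,\ldots,t_m).
\]

We first check that $X$ is geometrically integral. Regard the equation as a monic polynomial in $z$ over $\Fb(t_0,\ldots,t_m)$, and give this field the valuation $-\deg_{t_2}$. The constant term has valuation $-s$, where $1\le s=\deg_{t_2}G<d$. All other nonzero coefficients have valuation $0$. So every root has valuation $-s/d$. Since $d$ is prime, every root has degree $d$ over the field, and the polynomial is irreducible.

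For $\ell\in\{0,t_0,t_1\}$, let $\Pi_\ell$ be the hyperplane $z=\ell$. Then $X$ contains the hypersurface $G=0$ of $\Pi_\ell$. Let $f$ be a form of degree between $1$ and $k$. Its restriction to $\Pi_\ell$ is either zero or divisible by an irreducible factor of $G$. In both cases, $X_f$ contains a subvariety of $\Pi_\ell$ of dimension $m-1$. If $f$ were good, the set $X_f$ would therefore lie in all three hyperplanes. But their intersection $\{z=t_0=t_1=0\}$ has dimension $m-2$. So $f$ is bad. Constants are clearly bad too.
\end{proof}

\noindent\textbf{Example.} For $q=2$, $m=2$ and $k=1$, the form $G$ is the product of the seven nonzero linear forms in $t_0,t_1,t_2$. The surface
\[
z^9(z+t_0)(z+t_1)=t_0^4\,G(t_0,t_1,t_2)
\]
is geometrically integral, and its fifteen plane sections over $\mathbb F_2$ are all reducible.

\begin{proof}[Proof of Corollary \ref{c1}]
The upper bound is Theorem \ref{t1}(i). For the lower bound, put $k=\lfloor(\log_qd/(m+2))^{1/m}\rfloor$. It suffices to show that $\kappa\ge k+1$. This is clear if $k=0$. Otherwise $2kq^{u(k)}\le q^{(m+2)k^m}\le d$, and we embed the hypersurface of Theorem \ref{t3} linearly in $\pp^n$.
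\end{proof}

\section{Conclusion}\label{S8}

In a fixed projective space, the degree needed in the Bertini irreducibility theorem over $\Fq$ has order $(1+\log_qd)^{1/m}$, uniformly in $q$ and $d$. The bound is this small because the Hodge index argument loses only a fixed power of $dk$.

Some finer questions remain. We have not determined the best constant $C(n)$. When the embedding dimension is unbounded, our results only place the exponent between $1/m$ and $1/(m-1)$. Finally, we have treated irreducibility alone, and it would be useful to have the same bound for sections that are also reduced.

\end{document}
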